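# Large Fluctuations of Coupled Colliding Stacks: The Prefactor Counts the Starts

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

A dynamical system driven by weak noise stays near an attractor for a long time, and leaves it only through a rare large fluctuation. Wentzell–Freidlin theory [8] gives the route of this fluctuation and the exponential scale of the time $\tau$ before it occurs. It does not give that time to within a constant factor. In his lecture on applications to computing, Maier [14] discussed the expected form

$$\langle\tau\rangle\sim CN^{\alpha}e^{N\mathcal S_0}\tag{1}$$

for a system of size $N$, and pointed out that $C$ and $\alpha$ were not rigorously understood. One of his two examples was the *colliding stacks* model, in which programs share $N$ cells of memory until they exhaust it.

In this paper I determine $C$ and $\alpha$ for colliding stacks. There may be any number of stacks, and the transition probabilities may depend on the heights of all of them. Detailed balance is not assumed, and no stationary distribution is known. The hypothesis is that the optimal paths are finite in number and nondegenerate.

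The exponent has a combinatorial meaning. If the optimal path starts a stack from empty $R$ times in all, then

$$\alpha=-\tfrac12(R-1).$$

A coupled stack may be filled, emptied and filled again along the optimal path. As a result, every one of the values $\alpha=0,-\frac12,-1,-\frac32,\dots$ occurs on an open set of models with only two stacks. No caustic or symmetry is needed.

For constant probabilities, precise results are due to Flajolet [6] and to Louchard and Schott [12]. Maier [13] found $\mathcal S_0$ when each stack's probabilities depend on its own height, and obtained some higher-order results from WKB expansions. The closest later work is that of Comets, Delarue and Schott [3]. They allow coupling and a Markovian environment, and prove logarithmic asymptotics and an exponential limit law.

Exact asymptotics are known for many *homogeneous* queueing networks, including some whose optimal path bends at a boundary [1, 7]. For irreversible systems with an interior attractor, prefactors were derived formally in [2, 15]. They have been proved for random walks with a Gibbs measure [10], and for diffusions with a globally smooth potential [11, 17]. None of these results covers state-dependent stacks, whose attractor is a corner and whose optimal paths slide along reflecting faces. To my knowledge the formula proved below, and the law for $\alpha$, are new.

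Several tools are borrowed. Riccati equations along the optimal path appear in [15], and formal ray expansions for queues in [4]. Running the process backward from the rare state is the method of [1], and is related to Sheu's treatment of diffusions [18]. The averaging argument is Kurtz's [9]. The main new step is the analysis of a path that falls back onto a face.

## 2. A Stochastic Model: Coupled Stacks

Let $y\in\mathbb Z_+^k$ list the heights of $k$ stacks. Write $|y|=\sum y_i$, and $\|y\|$ for the Euclidean norm. Stack $i$ grows by one at rate $a_i(y/N)$. If it is not empty, it shrinks by one at rate $b_i(y/N)$. The rates are smooth functions on the simplex $\{x\ge0,\ |x|\le1\}$, with $0<a_i<b_i$. I extend them to $\mathbb R^k$, keeping them smooth and bounded and the inequalities uniform. Put

$$\rho_i=a_i/b_i,\qquad \theta_i=\log(b_i/a_i).$$

The stacks are initially empty. They *collide* at the first time $\tau_N$ at which $|y|=N$, that is, when $y/N$ reaches the face $\mathcal E=\{x\ge0:|x|=1\}$.

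If $\sum(a_i+b_i)\le1$, the rates can be read as the probabilities of a discrete-time chain. Running that chain on a Poisson clock changes neither $\langle\tau_N\rangle$ nor the final heights. The model of [14] is the case

$$k=2,\qquad a_i=\tfrac12q(x_i),\qquad b_i=\tfrac12\bigl(1-q(x_i)\bigr),\tag{2}$$

with the convention that a deletion from an empty stack does nothing. (Maier writes $p$ for $q$. He also divides time by $N$, which lowers $\alpha$ by one.)

Below, $c$ and $C$ denote positive constants independent of $N$. One drift estimate is used repeatedly.

**Lemma 1.** *Let $z$ be a group of coordinates of a possibly killed chain on $\mathbb Z_+^k$ with unit steps and bounded rates. Suppose each positive coordinate of $z$ decreases at a rate exceeding its rate of increase by a fixed constant. Let $\varphi(z)=e^{\varepsilon\|z\|}$ with $\varepsilon$ small, and let $T_0$ be the time at which $z$ hits $0$. Then, on survival,*

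$$\mathbf E\varphi(z(u))\le C+\varphi(z(0))e^{-cu},\qquad \mathbf P\{T_0>u\}\le C\varphi(z(0))e^{-cu},$$

$$\mathbf P\Bigl\{\sup_{u\le U}\|z(u)\|>\|z(0)\|+s\Bigr\}\le C(1+U)e^{-\varepsilon s}.$$

*Proof.* The generator satisfies $\mathcal L\varphi/\varphi\le-c\varepsilon+O(\varepsilon^2+\varepsilon/\|z\|)$. Hence $\mathcal L\varphi\le-c\varphi+C$, which gives the first and third bounds. For small $\nu>0$ we have $\mathcal L\nu^{|z|}\ge\nu^{|z|}$ when $z\ne0$. So for large $B$, the function $\tilde\varphi=\varphi+B(1-\nu^{|z|})$ satisfies $\mathcal L\tilde\varphi\le-c\tilde\varphi$ off the origin. This gives the second bound. ∎

A *cycle* begins at the origin and ends at the next return there or at a collision. Let $\bar a=\sum a_i(0)$. Write $\Lambda_N(y)/\bar a$ for the probability that a cycle ends in a collision at $y$, and $\Lambda_N=\sum_y\Lambda_N(y)$.

By Lemma 1, cycle lengths have uniformly exponential tails. They converge in law to the cycle length of independent queues with rates frozen at the origin. That length has mean $1/(\bar aZ)$, where $Z=\prod_i(1-\rho_i(0))$. Wald's identity therefore gives

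$$\langle\tau_N\rangle\sim 1/(Z\Lambda_N).\tag{3}$$

The number of cycles is geometric, and $\Lambda_N\to0$. By uniform integrability, the last cycle has mean length $o(1/\Lambda_N)$. The law of large numbers for the others shows that $\tau_N/\langle\tau_N\rangle$ is asymptotically exponential. It remains to estimate $\Lambda_N(y)$.

## 3. Wentzell–Freidlin Theory and the Prefactor

Each stack has its own Hamiltonian,

$$h_j(x,p_j)=a_j(x)(e^{p_j}-1)+b_j(x)(e^{-p_j}-1).$$

It vanishes at $p_j=0$ and at $p_j=\theta_j$. The velocities $\partial h_j/\partial p_j$ at these two momenta are $-(b_j-a_j)$ and $b_j-a_j$. Let $L_j$ be its Legendre transform, and put $H^J=\sum_{j\in J}h_j$ for a set $J$ of stacks.

Call stack $j$ *active* when $x_j>0$. The action of a path $\gamma$ in the orthant is

$$\mathcal S(\gamma)=\int\sum_{j\ \mathrm{active}}L_j(\gamma,\dot\gamma_j)\,dt.$$

An inactive stack costs nothing, since its drift holds it at zero. Let $\mathcal S_0$ be the least action of a path from $0$ to $\mathcal E$. A *most probable exit path* (MPEP) is a minimizer $\gamma:[0,T]\to\mathbb R_+^k$ that is at the origin only at time $0$ and on $\mathcal E$ only at time $T$. Write $x^*=\gamma(T)$.

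Testing the Legendre transform with $p=\varepsilon x/\|x\|$ shows that, off the origin, the integrand is at least $\varepsilon\,d\|\gamma\|/dt+c\varepsilon$. So loops have positive action, and the action bounds the duration. By the direct method MPEPs exist, and they are simple arcs.

A *start* of stack $i$ is a time at which $\gamma_i$ leaves zero. An *emptying* is a time at which it returns to zero. Both are called *junctions*.

**Lemma 2.** *An MPEP has finitely many junctions. Between them it is a zero-energy trajectory of $H^J$, where $J$ is the active set. The momentum of a stack is Lipschitz while that stack is active.*

*At a start $p_i\ge\theta_i$, and at an emptying $p_i\le0$. Equality holds if no other junction is simultaneous. If $T$ is not a junction, all active momenta at time $T$ equal*

$$\lambda=\log\Bigl(\sum_{j\in J}b_j(x^*)\Big/\sum_{j\in J}a_j(x^*)\Bigr).$$

*Proof.* Put $p_j=\partial L_j/\partial\dot\gamma_j$. Varying the time parametrization gives $H^J=0$ almost everywhere, so the momenta are bounded. Varying $\gamma_i$ alone, where it is positive, gives $\dot p_i=-\partial_iH^J$. Here and below, $\partial_i=\partial/\partial x_i$.

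Delay a start by $\varepsilon$, and compress the next instants of $\gamma_i$ to make up the time. To first order the action changes by $\varepsilon h_i$, so $h_i\ge0$ at a start. The same holds at an emptying. The sign of $\dot\gamma_i$ then gives the two inequalities. Each completed excursion of $\gamma_i$ thus lasts at least a fixed time, so there are finitely many.

At an isolated junction, $H^J=0$ on both sides forces $h_i=0$. Finally, varying the endpoint in $\mathcal E$ makes the active momenta equal. Zero energy leaves the values $0$ and $\lambda$, and the value $0$ would make $|\gamma|$ decrease. ∎

Suppose the junctions occur at distinct times $0=t_0<\dots<t_{m-1}$, all before $t_m=T$. The interval $[t_{l-1},t_l]$ is *stage* $l$, and its active set is $J_l$. On each stage let the symmetric matrix $M(t)$, indexed by $J_l$, solve

$$\dot M=-H_{xx}-H_{xp}M-MH_{px}-MH_{pp}M,\qquad H=H^{J_l}.\tag{4}$$

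At a start, $M$ keeps its old entries, and the new row and column are determined by $M\dot\gamma=\dot p$.

At an emptying of stack $i$, let $J$ be the new active set. Put $\eta=(M_{ij})_{j\in J}$ and $\beta=\sum_{j\in J}\eta_j\dot\gamma_j$. Then

$$M\ \longmapsto\ M_{JJ}-(b_i-a_i)\,\eta\eta^{\mathsf T}/\beta .\tag{5}$$

Let $d=|J_m|$. Let $Q$ be the matrix of the form $\xi^{\mathsf T}M(T)\xi$ on the plane $\sum\xi_j=0$, with $d-1$ of the $\xi_j$ as coordinates. If $d=1$, set $\det Q=1$.

I call the MPEP **nondegenerate** if:

1. its junctions occur at distinct times before $T$;
2. $M$ is finite on every closed stage, and $\beta>0$ at every emptying;
3. $Q$ is positive definite, and $\theta_i(x^*)>\lambda$ for every $i\notin J_m$.

One exception to condition 1 is allowed. If $k=2$ and $\partial_1\theta_2(0)=\partial_2\theta_1(0)$, as in every symmetric model, both stacks may start at time $0$. In that case $p(0)=\theta(0)$ and $M(0)=(\partial_j\theta_i(0))$, and two starts are counted.

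Two more quantities enter the answer. The first is a transport coefficient along $\gamma$:

$$F(t)=-\sum_{j\in J}\Bigl(\frac{\partial^2h_j}{\partial x_j\partial p_j}+\frac12\frac{\partial^2h_j}{\partial p_j^2}M_{jj}\Bigr)+\sum_{i\notin J}\frac{a_i}{b_i-a_i}\Bigl(\partial_iH^J+\sum_{j\in J}\dot\gamma_j\,\partial_j\theta_i\Bigr).\tag{6}$$

The second is an escape rate, defined with all rates frozen at $x^*$. Run independent queues $z_i$, $i\notin J_m$, with arrival rates $a_i$ and service rates $b_i$, from initial heights $n=(n_i)$. Run an independent walk $z_0$ on $\mathbb Z$ that steps up at rate $\sum_{J_m}a_j$ and down at rate $\sum_{J_m}b_j$. Let $\kappa(n)$ be the initial jump rate, multiplied by the probability that $z_0+\sum z_i$ stays below its initial value from the first jump onward. If all stacks are active at $x^*$, then $\kappa=\sum_j(b_j-a_j)$.

**Theorem.** *Suppose there are finitely many MPEPs and each is nondegenerate. Let $R_\gamma$ be the number of starts on $\gamma$. Then*

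$$\frac1{\langle\tau_N\rangle}\sim e^{-N\mathcal S_0}\sum_\gamma C_\gamma\,N^{(R_\gamma-1)/2},\tag{7}$$

*where*

$$C_\gamma=\frac{(2\pi)^{(R_\gamma-1)/2}\,Z}{\sqrt{\det Q}}\;e^{\int_0^TF\,dt}\prod_{\mathrm{emptyings}}(1-\rho_i)\sqrt{\frac{b_i-a_i}{\beta}}\;\sum_{n}\kappa(n)\,e^{-\sum_i(\theta_i(x^*)-\lambda)n_i}.\tag{8}$$

*Each factor in the product is evaluated at its own junction.*

*The collision is reached along $\gamma$ with probability asymptotic to the share of $\gamma$ in (7). Given this, the final heights of the inactive stacks have a limit law proportional to the summand in (8). Any $d-1$ of the active heights are asymptotically independent of them and Gaussian, centered at $Nx^*$ with covariance $NQ^{-1}$.*

Among paths of equal action, therefore, those with the most starts dominate.

## 4. Deriving the Prefactor

Fix an MPEP $\gamma$ that satisfies condition 1. The exception is treated in Section 4.6. Within stage $l$, I write $J=J_l$ and $I$ for its complement. The *face of $J$* is the subspace on which $x_i=0$ for $i\in I$.

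### 4.1 Phases

Near each closed stage, in its face, we need a smooth solution $V_l$ of $H^J(x,\nabla V_l)=0$, with $\nabla V_l=p$ and Hessian $M$ along $\gamma$. Set $J_0=\emptyset$ and $V_0=0$, and proceed by the method of characteristics.

If stage $l$ begins with a start of stack $i$, prescribe $V_l=V_{l-1}$ and $\partial_iV_l=\theta_i$ on $\{x_i=0\}$. These data have zero energy. They are noncharacteristic because $\dot\gamma_i=b_i-a_i>0$.

If it begins with an emptying of stack $i$, let $\Gamma$ be the subset of the new face on which $\partial_iV_{l-1}=0$. Since $\beta>0$, it is a hypersurface transverse to $\gamma$. Prescribe that $V_l$ and its gradient agree on $\Gamma$ with those of $V_{l-1}$ restricted to the face. These data have zero energy because $h_i(x,0)=0$.

In this second case let $\Psi=V_{l-1}-V_l$ on the face, and let $v=\nabla_pH^J(x,\nabla V_l)$. Let $s(x)$ be the time elapsed along the flow of $v$ since crossing $\Gamma$. Subtracting the two Hamilton–Jacobi equations gives

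$$v\cdot\nabla\Psi=(b_i-a_i)\,\partial_iV_{l-1}+O(s^2).$$

Near the junction $\partial_iV_{l-1}=\beta s(1+o(1))$, so

$$\Psi=\tfrac12(b_i-a_i)\beta s^2\,(1+o(1)).\tag{9}$$

Since $\Psi$ and $\nabla\Psi$ vanish on $\Gamma$, the Hessian of $\Psi$ at the junction is a multiple of $\eta\eta^{\mathsf T}$. Equation (9) fixes the multiple and gives (5).

In both cases the Hessian evolves by (4). By condition 2 the characteristics do not focus, so $V_l$ exists near the whole stage. Along $\gamma$ we have $dV_l=p\cdot d\gamma$, and hence $V_m(x^*)=\mathcal S_0$.

### 4.2 Localization

Fix a large $K$ and then a small $\delta$. For $l\ge1$ let $D_l$ be the set of states $y$ such that

- $|y|<N$;
- $y_j\ge1$ for $j\in J_l$;
- $y/N$ is within $\delta$ of stage $l$ of $\gamma$.

Let $D_0=\{y:\|y/N\|<\delta\}$.

Say that a cycle *follows $\gamma$* if it splits into consecutive pieces in $D_0,\dots,D_m$ and then ends in a collision. Each piece must last at most $KN$, not counting the initial wait at the origin. The passage from one piece to the next must be the jump $0\to1$ or $1\to0$ of the stack prescribed by $\gamma$.

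For small $\delta$ the splitting is unique. Indeed, the periods of activity of stack $i$ are exactly those excursions of $y_i$ from zero that exceed $\delta N$. Also, no cycle follows two different MPEPs.

**Lemma 3.** *The probability that a cycle ends in a collision without following any MPEP is $O(e^{-N\mathcal S_1})$ for some $\mathcal S_1>\mathcal S_0$.*

*Proof.* By Lemma 1, cycles longer than $KN$ may be discarded when $K$ is large.

I use the following bound of Dupuis, Ellis and Weiss [5, Theorem 1.1]. Consider a jump process with generator $N\int[g(x+z/N)-g(x)]\,\nu_x(dz)$. The measures $\nu_x$ must have bounded mass and a common compact support, but need not be continuous in $x$. Take the upper semicontinuous regularization in $x$ of $\int(e^{p\cdot z}-1)\,\nu_x(dz)$. The time integral of its Legendre transform has compact level sets, and gives the large deviation upper bound for closed sets of paths on $[0,K]$.

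Apply this to $y(Nt)/N$, together with scaled counters of the attempted deletions from each empty stack. At $x_i=0$, stack $i$ contributes

$$\max\bigl\{h_i(x,p_i),\ a_i(e^{p_i}-1)+b_i(e^{p_i'}-1)\bigr\}$$

to the regularized Hamiltonian, where $p_i'$ is conjugate to its counter. Taking $p_i=p_i'=0$ shows that the rate function is at least $\mathcal S$. Now take $p_i=\theta_i/2$ and let $p_i'\to-\infty$. This shows an extra cost of $(\sqrt{b_i}-\sqrt{a_i})^2$ per unit time while $x_i=0$ and the counter stands still.

Consider a trajectory that reaches $\mathcal E$ at total cost at most $\mathcal S_0$. It waits at the origin, traces an MPEP, and then drifts away from $\mathcal E$. Its $i$-th counter increases strictly on every interval on which $x_i=0$.

Any colliding cycle that is uniformly close enough to such a trajectory follows that MPEP. The counters show that stack $i$ is actually empty at some time shortly before each later start, and shortly after each emptying. For the first start, the initial state supplies such a time. Cut the cycle at the last such time for a start, and at the first for an emptying.

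All other colliding cycles lie in a closed set that contains no trajectory of cost at most $\mathcal S_0$. By compactness of the level sets, the infimum of the cost there exceeds $\mathcal S_0$. ∎

### 4.3 Time Reversal

On $D_l$ and its neighboring states define

$$\mu_l(y)=\exp\Bigl(-NV_l(x)-\sum_{i\in I}\theta_i(x)y_i\Bigr),$$

where $x$ is the projection of $y/N$ onto the face of $J$. Let $\omega(y,y')$ be the rates of the model, and put

$$\omega^*(y,y')=\frac{\mu_l(y')\,\omega(y',y)}{\mu_l(y)},\qquad F_N(y)=N\sum_{y'}\bigl[\omega^*(y,y')-\omega(y,y')\bigr].$$

Let $Y$ be the chain with rates $\omega^*$ and generator $\mathcal L^*$, and let $X$ be the projection of $Y/N$ onto the face. Let $\zeta$ be the smaller of $KN$ and the exit time from $D_l$. For $l=0$, stop also at the origin. Put

$$w(u)=\exp\Bigl(N^{-1}\int_0^uF_N(Y)\,du'\Bigr).$$

Reverse each path, and compare the products of jump rates and the holding times. For paths that stay in $D_l$ this gives the exact identity

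$$\mathbf P_{y'}\{y(u)=y\}=\frac{\mu_l(y)}{\mu_l(y')}\,\mathbf E^*_y\bigl[w(u);\,Y(u)=y'\bigr].\tag{10}$$

In the reversed chain an active coordinate moves down at rate $a_je^{p_j}$ and up at rate $b_je^{-p_j}$, where $p=\nabla V_l$. An inactive coordinate moves up at rate $a_i$ and, when positive, down at rate $b_i$. These rates hold up to errors $O((1+|y_I|)/N)$. Lemma 1 therefore applies to $Y_I$.

Expand $F_N$ by Taylor's formula. The term of order $N$ vanishes, because $H^J(x,\nabla V_l)=0$ and $b_ie^{-\theta_i}=a_i$. What remains is

$$F_N(y)=\hat F(x,y_I)+O\bigl((1+|y_I|)^2/N\bigr),\tag{11}$$

where, with $v=\nabla_pH^J(x,\nabla V_l)$,

$$\hat F(x,n)=-\sum_{j\in J}\Bigl(\frac{\partial^2h_j}{\partial x_j\partial p_j}+\frac12\frac{\partial^2h_j}{\partial p_j^2}\partial_j^2V_l\Bigr)+\sum_{i\in I}n_i\Bigl(\partial_iH^J+\sum_{j\in J}v_j\partial_j\theta_i\Bigr)+\sum_{i\in I}B_i,$$

$$B_i=(a_i-b_i\mathbf 1_{n_i>0})\sum_{i'\in I}n_{i'}\partial_{i'}\theta_i+\rho_i\partial_ib_i-\rho_i^{-1}\partial_ia_i\,\mathbf 1_{n_i>0}.$$

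The first two sums come from moves of active coordinates, and the $B_i$ from moves of inactive ones. In particular $|F_N|\le C(1+|y_I|)$.

To control the weight $w$, let $f(y)=\exp(B\|y_I\|^2/N)$ with $B$ a constant. Then

$$\frac{\mathcal L^*f^2}{f^2}+\frac{2|F_N|}N\le\frac{2B}N(C-c|y_I|)+\frac{CB^2}{N^2}(1+|y_I|)^2+\frac CN(1+|y_I|).$$

Choose $B$ large and then $\delta$ small. Since $|y_I|\le k\delta N$, the right side is at most $C/N$. Hence $w(u)^2f(Y(u))^2e^{-Cu/N}$ is a supermartingale up to time $\zeta$. The maximal inequality gives

$$\mathbf P^*_y\{w^*>rf(y)\}\le Cr^{-2},\qquad w^*=\sup_{u\le\zeta}w(u)f(Y(u)).\tag{12}$$

Call a sequence of states $y\in D_l$ *terminal* if $y/N\to\gamma(t_l)$ and $|y_I|=o(\sqrt N)$. If stage $l$ ends with an emptying of stack $i$, require also that $y_i=1$. If it ends with the collision, require that $y_I$ and $N-|y|$ are fixed.

**Lemma 4.** *Start $Y$ from a terminal sequence, with $l\ge1$. The following hold in probability.*

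*(a) Up to time $\zeta$, the path $Y(Nt)/N$ follows the flow of $-v$, and $\sup|Y_I|=o(\sqrt N)$.*

*(b) If $u\le\zeta$ and $u/N\to t_l-t_{l-1}$, then $w(u)\to\exp\int_{t_{l-1}}^{t_l}F\,dt$.*

*Moreover, the probability that $Y$ survives until it is near $N\gamma(t_{l-1})$ has a limit $\sigma$. This limit is $1$ if the stage ends with a start, and $1-\rho_i$ if it ends with an emptying of stack $i$. If $l=m$, $|y'|=N$ and $y'_I=n$, then*

$$\sum_{j}\omega^*(y',y'-e_j)\,\sigma(y'-e_j)\to\kappa(n).\tag{13}$$

*Proof.* Part (a) follows from Lemma 1, Doob's inequality and Gronwall's inequality.

For (b), times $u\le\sqrt N$ contribute $o(1)$ to $\log w$, by (a). At later times $Y_I$ has bounded exponential moments, by Lemma 1. So the error in (11) is negligible, and the occupation measures of $Y_I(Nt)$ are tight and uniformly integrable.

Apply Dynkin's formula to a finitely supported function of $Y_I$, and divide by $N$. For almost every $t$, any limiting occupation measure is then invariant for independent queues with rates frozen at the current point of $\gamma$. It is therefore the product of the geometric laws $(1-\rho_i)\rho_i^{n_i}$.

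Under this law $n_i$ has mean $a_i/(b_i-a_i)$. The mean of $B_i$ is

$$-a_i\partial_i\theta_i+\rho_i\partial_ib_i-\partial_ia_i=0.$$

So the mean of $\hat F$ is $F$, which proves (b).

By (a), the only other way for $Y$ to be killed is to cross the adjacent boundary $y_i=0$ or $|y|=N$ at the outset. The distance to that boundary has a positive drift, apart from the contribution of $Y_I$, which has bounded exponential moments. For small $\varepsilon$, Chebyshev's inequality bounds the probability of a crossing during $[u_0,\varepsilon N]$ by $Ce^{-cu_0}$. On $[0,u_0]$ the chain converges to the one with frozen rates.

At an emptying $p_i=0$, so the frozen $Y_i$ moves up at rate $b_i$ and down at rate $a_i$. From height $1$ it escapes with probability $1-\rho_i$.

At the collision, the total of the active coordinates moves up at rate $e^{-\lambda}\sum b_j=\sum a_j$ and down at rate $e^\lambda\sum a_j=\sum b_j$. This is the walk $z_0$, and (13) follows. ∎

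### 4.4 Crossing the Junctions

Let $G_l(y)$ be $\bar a$ times the expected time that a cycle spends at $y$ in piece $l$, summed over the admissible splittings of its past. Thus $G_0(0)=1$, and $G_l=0$ off $D_l$. Let $r_l$ be the number of emptyings before stage $l$, and define

$$\Phi_l(y)=\frac{G_l(y)}{N^{r_l/2}\mu_l(y)},\qquad A_l=e^{\int_0^{t_l}F\,dt}\prod(1-\rho_i)\sqrt{\frac{2\pi(b_i-a_i)}\beta}.$$

The product is over those $r_l$ emptyings.

**Lemma 5.** *On $D_l$ we have $\Phi_l\le Cf$. Along terminal sequences, $\Phi_l\to A_l\sigma$.*

*Proof.* We use induction on $l$. Convergence along all terminal sequences allows us to substitute random states that are terminal in probability.

*The piece $l=0$.* By (10), $\Phi_0(y)=\mathbf E^*_y[w(\zeta);Y(\zeta)=0]$. The bound follows from (12). If $|y|=o(\sqrt N)$, Lemma 1 shows that $Y$ reaches the origin in time $o(\sqrt N)$ without rising above $o(\sqrt N)$. Hence $w(\zeta)\to1$, and $\Phi_0\to1$ by (12).

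*A stage that begins with a start of stack $i$.* Cycles enter piece $l$ at a state $y'$ with $y'_i=1$, at rate $G_{l-1}(y'-e_i)\,\omega(y'-e_i,y')$. On $\{y_i=0\}$ we have $\mu_l=\mu_{l-1}$, and the functions $f$ of the two stages agree. So (10) gives

$$\Phi_l(y)=\mathbf E^*_y\bigl[w(\zeta)\,\Phi_{l-1}(Y(\zeta));\,Y_i(\zeta)=0\bigr].$$

The integrand is at most $Cw^*$, which gives the bound and uniform integrability. The flow of $-v$ meets $\{x_i=0\}$ transversally at $\gamma(t_{l-1})$. On survival, $Y(\zeta)$ is therefore terminal for stage $l-1$. Lemma 4 gives the limit.

*A stage that begins with an emptying of stack $i$.* Cycles now enter at a state $y'$ with $y'_i=0$, at rate $G_{l-1}(y'+e_i)\,\omega(y'+e_i,y')$. There $\mu_{l-1}=\mu_le^{-N\Psi}$. So (10) gives

$$\Phi_l(y)=\mathbf E^*_y\,\frac1{\sqrt N}\int_0^\zeta w\,\mathbf 1_{Y_i=0}\;b_i\,\Phi_{l-1}(Y+e_i)\,\frac{\mu_{l-1}(Y+e_i)}{\mu_{l-1}(Y)}\,e^{-N\Psi(X)}\,du.\tag{14}$$

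The integrand vanishes away from the junction, and $b_i$ is evaluated at $(Y+e_i)/N$. The ratio of the $\mu$'s is bounded. It tends to $1$ at the junction, where $p_i=0$.

By (9) and the induction hypothesis, the random variable in (14) is at most $Cw^*\Theta$, where

$$\Theta=N^{-1/2}\int_0^\zeta\frac{du}{1+Ns(X)^2}.$$

The drift of $s(X)$ is $-N^{-1}(1+O(\delta))$, and its jumps are $O(1/N)$. For large $N$, therefore,

$$\mathcal L^*\arctan(\sqrt N\,s)\le-\frac1{2\sqrt N\,(1+Ns^2)}.$$

Thus $\mathbf E^*\Theta\le2\pi$ from every initial state. The Markov property then gives $\mathbf E^*\Theta^n\le n!\,(2\pi)^n$. With (12) and Hölder's inequality, this yields $\Phi_l\le Cf$ and uniform integrability in (14). The same estimate shows that times at which $\sqrt N|s|>s_0$ contribute uniformly little when $s_0$ is large.

On survival, $Y$ crosses the layer $\sqrt N|s|\le s_0$ in a time of order $\sqrt N$. During the crossing:

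- $\sqrt N\,s(X)$ decreases at rate $N^{-1/2}(1+o(1))$, with fluctuations of order $N^{-1/4}$;
- $w$ converges to the constant in Lemma 4(b);
- $\Phi_{l-1}(Y+e_i)\to A_{l-1}(1-\rho_i)$ whenever $Y_i=0$.

Moreover $\mathcal L^*y_i=b_i\mathbf 1_{y_i=0}-(b_i-a_i)+o(1)$, and $Y_i=o(\sqrt N)$. By Dynkin's formula, the average of $b_i\mathbf 1_{Y_i=0}$ over any part of the crossing of length proportional to $\sqrt N$ tends to $b_i-a_i$.

Passing to Riemann sums and letting $s_0\to\infty$, we find that (14) tends to

$$\sigma\,e^{\int_{t_{l-1}}^{t_l}F\,dt}A_{l-1}(1-\rho_i)(b_i-a_i)\int_{-\infty}^\infty e^{-(b_i-a_i)\beta s^2/2}\,ds=A_l\sigma.\qquad∎$$

### 4.5 The Collision

Let $|y|=N$ and $n=y_I$. The contribution to $\Lambda_N(y)$ from cycles that follow $\gamma$ is

$$\Lambda_N^\gamma(y)=N^{r_m/2}\mu_m(y)\sum_j\omega^*(y,y-e_j)\,\Phi_m(y-e_j).$$

By Lemma 5 this is at most $CN^{r_m/2}\mu_m(y)f(y)$. If $n$ is fixed and $y/N\to x^*$, then by (13) it is asymptotic to $N^{r_m/2}\mu_m(y)A_m\kappa(n)$.

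Put $\xi=y_J/N-x^*_J$, so that $\sum\xi_j=-|n|/N$. Since $\partial_jV_m(x^*)=\lambda$ for $j\in J$,

$$-\log\mu_m(y)=N\mathcal S_0+\sum_{i\in I}(\theta_i(x^*)-\lambda)n_i+\tfrac12N\xi^{\mathsf T}M(T)\xi+O\bigl(N\|\xi\|^3+|n|\,\|\xi\|\bigr).$$

For small $\delta$, condition 3 gives

$$\mu_mf\le\exp\bigl(-N\mathcal S_0-c|n|-cN\|\xi\|^2\bigr).$$

We may therefore sum over $y$ by dominated convergence. The sum over $\xi$ is a Gaussian Riemann sum, asymptotic to $(2\pi N)^{(d-1)/2}(\det Q)^{-1/2}$.

Every start is either matched by an emptying or belongs to a stack that is active at $x^*$. So $R_\gamma=r_m+d$, and

$$Z\sum_y\Lambda^\gamma_N(y)\sim C_\gamma N^{(R_\gamma-1)/2}e^{-N\mathcal S_0}.$$

Lemma 3 and (3) now give (7). The final heights have law $\Lambda_N(y)/\Lambda_N$, so the same estimates give their limit law.

### 4.6 A Simultaneous Start

It remains to treat the exception to condition 1. Solve the Cauchy problem of Section 4.1 from each of the two axes. This gives smooth phases $V^{(1)}$ and $V^{(2)}$, both having $\gamma$ as a characteristic.

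Because $\partial_1\theta_2(0)=\partial_2\theta_1(0)$, both have Hessian $(\partial_j\theta_i(0))$ at the origin. By (4) they agree to second order along the whole first stage. Let $V_1$ equal $V^{(j)}$ on the side of $\gamma$ that contains the $j$-th axis. Then $V_1$ has a Lipschitz Hessian, which suffices for every expansion above. Near the origin it satisfies $\partial_iV_1=\theta_i$ on $\{x_i=0\}$.

Merge pieces $0$ and $1$, allowing the chain to touch the axes near the origin, and take $\mu_1=e^{-NV_1}$. The boundary condition makes $F_N$ bounded, on the axes as well. By (10),

$$\Phi_1(y)=\mathbf E_y^*[w(\zeta);Y(\zeta)=0],$$

where $Y$ is now stopped at the origin. On survival, $Y$ retraces $\gamma$ to within $\varepsilon N$ of the origin. Lemma 1 applies there, so it reaches the origin in a further time $O(\varepsilon N)$. Letting $\varepsilon\to0$ proves Lemma 5 for $l=1$. The rest of the argument is unchanged, and the theorem is proved. ∎

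## 5. Applying the Theory

### 5.1 The Uncoupled Application

Consider the model (2), with $0<q<\frac12$. Put $\theta=\log((1-q)/q)$ and $U(x)=\int_0^x\theta$. The function $W=U(x_1)+U(x_2)$ solves $H^J(x,\nabla W)=0$ on every face.

So the action of any path is at least the increase of $W$ along it. Equality holds exactly when $\dot\gamma_j=b_j-a_j$ for the active stacks. Thus

$$\mathcal S_0=\min_{0\le u\le1}\,[U(u)+U(1-u)],$$

with one MPEP for each minimizer, as in [3, 13].

There are no emptyings, and $M=\operatorname{diag}\theta'(\gamma_j)$. Formula (6) reduces to $F=-\frac12\frac d{dt}\sum_j\log(a_jb_j)$. Write $q_u=q(u)$.

An interior minimizer $u$ has $R=2$ and $q_u=q_{1-u}$. It is nondegenerate when $Q=\theta'(u)+\theta'(1-u)>0$, and then

$$C_\gamma=\frac{q_0(1-2q_0)^2}{1-q_0}\cdot\frac{1-2q_u}{q_u(1-q_u)}\sqrt{\frac{2\pi}Q}.$$

Suppose in particular that $q$ is strictly decreasing, with $q'(\frac12)<0$. The only minimizer is $u=\frac12$, and

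$$\langle\tau_N\rangle\sim\frac{1-q_0}{q_0(1-2q_0)^2(1-2q_{1/2})}\sqrt{\frac{q_{1/2}(1-q_{1/2})\,|q'(\frac12)|}{\pi N}}\;e^{2NU(1/2)}.$$

The final height of either stack is asymptotically Gaussian, with mean $N/2$ and variance $Nq_{1/2}(1-q_{1/2})/(2|q'(\frac12)|)$.

If $q$ is strictly increasing, the two MPEPs run along the axes and have $R=1$. Then

$$\frac1{\langle\tau_N\rangle}\sim2\Bigl(\frac{1-2q_0}{1-q_0}\Bigr)^2\sqrt{\frac{q_0(1-q_0)}{q_1(1-q_1)}}\;\sum_{n\ge0}\kappa(n)e^{-(\theta(0)-\theta(1))n}\;e^{-NU(1)}.$$

The smaller stack ends at a height of order one, with limit law proportional to the summand. (The paragraph on hot spots in [14] interchanges "increasing" and "decreasing." Its formulas for $\mathcal S_0$ agree with those here.)

### 5.2 An Application with Repeated Emptyings

Coupling makes larger values of $R$ possible. I first show that $R$ is stable under perturbation.

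**Proposition 1.** *Suppose the MPEP is unique and satisfies conditions 1–3. Then the same holds, with the same $R$, for all smooth rates that are close enough in $C^3$.*

*Proof.* Take a convergent sequence of rates, with MPEPs $\gamma^n$. Their durations and speeds are bounded. By lower semicontinuity of the action and uniqueness, they converge uniformly to $\gamma$.

By Lemma 2, a stack rises at a definite speed for a definite time after each start, unless the collision comes first. It falls in the same way before each emptying. Hence the junctions of $\gamma^n$ converge one to one to those of $\gamma$, except possibly for extra starts just before the collision. The momenta are uniformly Lipschitz and converge too. An extra start of stack $i$ would therefore force $\theta_i(x^*)\le\lambda$, which condition 3 excludes.

Conditions 1–3 now hold for $\gamma^n$ by continuity. All MPEPs of the $n$-th model obey the same junction rules, so they are characteristics of the same phases. They end at the unique critical point near $x^*$ of the last phase on $\mathcal E$. Hence they coincide. ∎

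**Proposition 2.** *For each integer $\ell\ge0$ there is a nonempty $C^3$-open set of smooth two-stack models in which $\langle\tau_N\rangle\sim CN^{-\ell/2}e^{N\mathcal S_0}$.*

*Proof.* We construct a model whose MPEP runs along the first axis and leaves it for $\ell$ arcs. Uniqueness is enforced by a penalty, a device due to Mañé [16].

*A comparison function.* Choose $\ell$ disjoint intervals $[s_r-\varepsilon,s_r+8\varepsilon]$ in $(0,\frac12)$, and put $\vartheta=\varepsilon/4$. Choose smooth nonnegative functions on $[0,1]$ as follows:

- $g_0\le\vartheta$ and $g_0'\ge-\frac12$, with $g_0=\vartheta$ on each $[s_r-\varepsilon,s_r+\varepsilon]$ and $g_0=0$ on each $[s_r+2\varepsilon,s_r+8\varepsilon]$;
- $g_1$ is nondecreasing, zero on $[0,\frac12]$ and at least $2$ on $[\frac34,1]$;
- $g_2$ is nondecreasing, zero on $[0,\frac18]$, and $g_2(x)\ge2x$ on $[\frac14,1]$.

Set

$$W(x)=x_1+\bigl(g_0(x_1)+g_1(x_1)\bigr)x_2+g_2(x_2).$$

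Then $\partial_1W\ge\frac12$. On $\mathcal E$ we have $W\ge1$, with equality only at $(1,0)$.

*The rates.* Let $b_2=1$ and $\theta_2=\vartheta+g_1(x_1)+g_2'(x_2)$. Since $0\le\partial_2W\le\theta_2$, we have $h_2(x,\partial_2W)\le0$. Let $b_1=B$, a constant, and define $a_1$ by

$$h_1(x,\partial_1W)=-\chi(x)\,h_2(x,\partial_2W)-\psi(x).\tag{15}$$

The smooth functions $\chi$ and $\psi$ take values in $[0,1]$ and are chosen below. Whatever they are, $a_1=Be^{-\partial_1W}+O(1)$. So $0<a_1<b_1$ for large $B$.

*The path.* Temporarily take $\chi=1$ and $\psi=0$. Follow the field $\nabla_pH^{\{1,2\}}(x,\nabla W)$ from $(s_r,0)$. Its first component is $B(1-e^{-\partial_1W})+O(1)$. Its second is $b_2-a_2$ where $g_0=\vartheta$, is $-(b_2-a_2)$ where $g_0=0$, and lies between these values elsewhere.

For large $B$ the trajectory is therefore an arc of height $O(1/B)$. It lands on the axis in $(s_r+2\varepsilon,s_r+8\varepsilon)$. Let $\gamma$ go from $0$ to $(1,0)$ along these arcs and the remaining parts of the axis.

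Now choose $\chi$ to vanish on the axis, and to equal $1$ near the parts of the arcs above $[s_r+\varepsilon,s_r+2\varepsilon]$. Near the rest of each arc $h_2(x,\partial_2W)=0$, so $\chi$ plays no role there. Choose $\psi$ to vanish exactly on $\gamma$, with a positive normal second derivative at some point of each arc.

*Uniqueness.* By (15), $H^J(x,\nabla W)\le0$ on every face. It is at most $-\psi$ in the interior and on the first axis, and it equals $-\psi$ near the arcs. So every path from $0$ to $\mathcal E$ has action at least $1$.

Equality requires that the path end at $(1,0)$, stay where $\psi=0$, and move with velocity $\nabla_pH^J(x,\nabla W)$. Hence $\gamma$ is the unique MPEP, and its momentum is $\nabla W$.

*Nondegeneracy.* On the parts of $\gamma$ in the axis, $\theta_1=1$ and $M=0$. On an arc let $E=M-\nabla^2W$. Then $E\dot\gamma=0$, and $E_{11}=0$ at the start, so $E=0$ there. Write $E=e(t)\nu\nu^{\mathsf T}$, where $\nu$ is the unit normal to the arc.

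Differentiate $H(x,\nabla W)=-\psi$ twice and subtract the result from (4). This gives

$$\dot e=\nu^{\mathsf T}(\nabla^2\psi)\nu+k(t)\,e-(\nu^{\mathsf T}H_{pp}\nu)\,e^2,$$

with $k(t)$ bounded. The first term is nonnegative and not identically zero. So $e$ stays finite and nonnegative, and is positive at the landing point. There $\partial_1\partial_2W=0$, and

$$\beta=E_{12}\dot\gamma_1=-E_{22}\dot\gamma_2=e\,\nu_2^2\,(b_2-a_2)>0.$$

At the collision $d=1$ and $\lambda=1<\theta_2$.

So $\gamma$ satisfies conditions 1–3, with $R=\ell+1$. The theorem and Proposition 1 complete the proof. ∎

## 6. Conclusions

For colliding stacks with nondegenerate optimal paths, the form (1) is correct. The constant comes from a Riccati equation along the path, together with an escape rate for a homogeneous walk.

The exponent can be read off from the shape of the path. The first start only fixes the origin of time. Each later start can be shifted by about $\sqrt N$ steps at bounded cost, and so multiplies the collision rate by $\sqrt N$.

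Some cases remain open. I have shown that a unique nondegenerate MPEP with distinct junctions persists under perturbation, but not that such models are dense. Simultaneous junctions are covered only for the start of two stacks described in Section 3. Continuous families of MPEPs, such as the one in Flajolet's constant model, fall outside the theorem. So does the Markovian environment of [3].
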